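\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools,cite}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\sX{\mathsf{X}}
\def\sY{\mathsf{Y}}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title{One-Shot Output Constrained Source Coding with Limited Common
Randomness, Within a Universal Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source is to be compressed so that its reproduction has exactly a prescribed
distribution and meets a distortion constraint, while the encoder and decoder
share a seed taking finitely many values. Saldi, Linder, and Y\"uksel found the
asymptotic rate for memoryless sources and metric-based distortions. We
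determine the minimum expected message length in the one-shot problem to within
53 bits. The result holds for every source and output distribution on standard
Borel spaces, every seed size, and every measurable distortion measure with
values in $[0,\infty]$, and it allows no slack in either constraint. It
therefore applies at every block length to sources with memory, non-additive
distortions, and constraints that must hold with probability one. General
characterizations of this accuracy were previously available with unlimited
common randomness or without an output constraint. The main tool is a
functional representation theorem in which the auxiliary randomness is
independent of each of several random variables separately, so that it can be
fixed without changing any marginal. Its proof replaces random coding by the
repeated extraction of one exactly balanced bit. We also obtain the
single-letter memoryless formula without regularity assumptions, and we treat
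general perception constraints and several decoders.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Our goal is to determine how many bits are needed to compress a single random
object when the distribution of its reproduction is prescribed and common
randomness is scarce. An encoder observes $X\sim\mu$ and a seed $K$, which is
independent of $X$ and uniform on $N$ values. It sends a binary string $J$. A
decoder produces $Y$ from $(J,K)$. Both may randomize privately. We require
\[
Y\sim\psi\qquad\text{and}\qquad \E[\rho(X,Y)]\le D,
\]
and we minimize the expected length of $J$. The object $X$ may be a whole image
or a block of a process with memory. No product structure is assumed for $\mu$,
$\psi$, or $\rho$.

Saldi, Linder, and Y\"uksel \cite{SLY15} introduced the memoryless version of
this problem. They showed that the coding rate $R$ and the common randomness
rate $R_c$ are governed asymptotically by
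\begin{equation}
R\ge I(X;U),\qquad R+R_c\ge I(Y;U),\qquad X-U-Y, \label{eq:sly}
\end{equation}
for powers of a metric on a finite alphabet and for squared error on the line.
Their theorem became a basic result in the theory of compression under realism
constraints \cite{BM19}. Wagner \cite{Wag22} treated $\mu=\psi$ on general
alphabets under a uniform integrability condition, and Qu \emph{et al.}
\cite{QCYX25} treated a Wasserstein perception constraint. These results are
also asymptotic and memoryless.

The one-shot theory is well developed when common randomness is unlimited.
Exact channel simulation \cite{HJMR10} and the strong functional representation
lemma of Li and El Gamal \cite{LE18} then give the optimal length up to a
logarithmic term; see Theis and Wagner \cite{TW21}. Flamich, Hill, Alajaji, and
Linder \cite{FHAL26} recently reduced the gap to a constant, both for channel
simulation and for lossy coding without an output constraint; see also
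\cite{HALF26,Li26}. Much less is known for a finite seed. Liu \emph{et al.}
\cite{LZCK22} studied the structure of one-shot codes with and without common
randomness. Zou, Hussein, and Chen \cite{ZHC26} solved the fixed-length problem
for the uniform source on the circle under squared error, and gave
asymptotically tight bounds for spheres.

The difficulty is the exact output distribution. A random codebook produces it
only approximately. In \cite{SLY15,Wag22,ZHC26} the error is repaired by a
coupling, and the effect of this repair on the distortion must then be
controlled through properties of $\rho$. For a general $\rho$, moving any
positive amount of mass may make the distortion infinite. Functional
representation is exact, but fixing its auxiliary randomness changes the
distribution of $Y$. Exact synthesis of the whole channel from $X$ to $Y$
\cite{KLE14,YT20b} avoids both problems, but even approximate synthesis
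\cite{Cuf13} can require a strictly larger rate than \eqref{eq:sly}, as shown
in \cite{SLY15}.

We characterize the optimal expected length within 53 bits for all $\mu$,
$\psi$, $\rho$, $D$, and $N$ (Theorem~\ref{thm:main}). The result rests on a
representation whose auxiliary randomness is independent of $X$ and also
independent of $Y$, though not of the pair (Theorem~\ref{thm:rep}). The
constant has not been optimized, and it is much larger than those of
\cite{FHAL26,Li26} in the cases treated there. The one-shot theorem concerns
variable-length messages, and we make no claim of computational efficiency.

Section~\ref{sec:main} states the two theorems. Section~\ref{sec:special}
discusses special cases, including memoryless sources.
Section~\ref{sec:ex} evaluates the formula in two examples, and
Section~\ref{sec:var} considers two variations. The main proofs are in
Section~\ref{sec:proof}.

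\subsection{Notation and Assumptions}

All alphabets are standard Borel spaces, and logarithms have base two. The
distortion measure $\rho:\sX\times\sY\to[0,\infty]$ is measurable, and
$0\le D<\infty$. An infimum over the empty set is $\infty$. We write $X-U-Y$
when $X$ and $Y$ are conditionally independent given $U$. For a discrete random
variable $V$, the symbol $P(V|U)$ denotes the conditional probability of the
value that $V$ actually takes.

The max-divergence is
$D_\infty(\nu\|\mu)\coloneqq\inf\{s\ge0:\nu\le2^s\mu\}$, where the inequality
is between measures. We put
\[
\lambda(X|U)\coloneqq D_\infty(P_{X|U}\|P_X).
\]
This is a nonnegative random variable and a function of $U$. For discrete $V$
we have $P_{X|U,V}\le P_{X|U}/P(V|U)$, and hence
\begin{equation}
\lambda(X|U,V)\le\lambda(X|U)+\log\frac1{P(V|U)}. \label{eq:refine}
\end{equation}

We use three standard facts.
\begin{itemize}
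\item[(F1)] If $A$ is a nonnegative integer random variable with $\E A\le s$,
then $H(A)\le(1+s)h_2(s/(1+s))$, where $h_2$ is the binary entropy. In
particular $H(A)\le\log(1+s)+\log e$. Since $h_2(p)\le2\sqrt{p(1-p)}$, also
$H(A)\le2\sqrt s$.
\item[(F2)] If an integrable random vector in $\R^d$ lies in a set almost
surely, then its mean is a convex combination of at most $d+1$ points of that
set (\cite{RW58} and Carath\'eodory's theorem).
\item[(F3)] If $G$ and $G'$ are centered Gaussian processes with continuous
paths on a compact metric space, and $\E(G_s-G_t)^2\le\E(G'_s-G'_t)^2$ for all
$s,t$, then $\E\sup G\le\E\sup G'$ (the Sudakov--Fernique inequality
\cite[Theorem 7.2.11]{Ver18}).
\end{itemize}

\section{Problem Statement and Main Result}
\label{sec:main}

Let $X\sim\mu$, and let $K$ be uniform on $\{1,\dots,N\}$ and independent of
$X$.

\begin{definition}
A \emph{code with seed size $N$} consists of an encoder kernel $P_{J|X,K}$ and
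a decoder kernel $P_{Y|J,K}$. Given $K=k$, the message $J$ lies in a
prefix-free set of binary strings, which may depend on $k$. We let $L(D,N)$ be
the infimum of the expected length $\E|J|$ over all such codes with $Y\sim\psi$
and $\E[\rho(X,Y)]\le D$.
\end{definition}

Let $\M(D)$ be the set of joint distributions $P_{X,Y,U}$, with $U$ on any
standard Borel space, such that
\[
P_X=\mu,\qquad P_Y=\psi,\qquad \E[\rho(X,Y)]\le D,\qquad X-U-Y.
\]
Define
\begin{equation}
F(D,N)\coloneqq\inf_{\M(D)}
\E\max\bigl\{\lambda(X|U),\ \lambda(Y|U)-\log N\bigr\}. \label{eq:F}
\end{equation}

\begin{theorem}
\label{thm:main}
For all $\mu$, $\psi$, $\rho$, $D$, and every integer $N\ge1$,
\[
F(D,N)\le L(D,N)\le F(D,N)+53.
\]
\end{theorem}

For blocks of length $n$ the gap is thus $53/n$ bits per symbol, whatever the
memory of the source, the output, or the distortion measure.

The variable $U$ in \eqref{eq:F} need not be discrete, and its entropy plays no
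role. Both the objective and the constraints are linear in the distribution of
the pair $(P_{X|U},P_{Y|U})$. Hence \eqref{eq:F} is a linear program over
measures, and one may average over any compact group of symmetries of the
problem. For finite alphabets, (F2) shows that $|\sX|+|\sY|+1$ values of $U$
suffice.

At a logarithmic cost, max-divergences can be replaced by the information
density $\iota(X;U)\coloneqq\log\frac{dP_{X|U}}{dP_X}(X)$. Let
\[
G(D,N)\coloneqq\inf_{\M(D)}
\E\max\bigl\{\iota(X;U),\ \iota(Y;U)-\log N,\ 0\bigr\},
\]
where only distributions for which both densities exist are considered. The
following is proved in Appendix~\ref{app:density}.

\begin{proposition}
\label{prop:density}
With $G=G(D,N)$, we have $G\le L(D,N)\le G+2\log(G+2)+57$.
\end{proposition}

\subsection{Connections with Functional Representation}

The achievability part of Theorem~\ref{thm:main} follows from a statement about
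joint distributions that involves no distortion measure. Put
$C_m\coloneqq11\log m+33$.

\begin{theorem}
\label{thm:rep}
Let $X_1,\dots,X_m$ be conditionally independent given $U$. Put
$\lambda_*\coloneqq\max_i\lambda(X_i|U)$, assume $\E\lambda_*<\infty$, and fix
$0\le c<\infty$. Then $(X_1,\dots,X_m)$ can be realized, with the same joint
distribution, together with a random variable $Z$ and a positive integer random
variable $W$ such that:
\begin{itemize}
\item[(a)] for each $i$, $Z$ is independent of $X_i$;
\item[(b)] $X_1,\dots,X_m$ are conditionally independent given $(Z,W)$;
\item[(c)] we have
\begin{equation}
\E\max\Bigl\{\lambda(X_1|Z,W),\ \log\frac1{P(W|Z)}-c\Bigr\}
\le\E\max\bigl\{\lambda(X_1|U),\ \lambda_*-c\bigr\}+C_m. \label{eq:rep}
\end{equation}
\end{itemize}
In particular, the choice $c=0$ gives
\begin{equation}
H(W|Z)\le\E\max_i\lambda(X_i|U)+C_m. \label{eq:rep0}
\end{equation}
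\end{theorem}

Conversely, (a) and \eqref{eq:refine} imply
$H(W|Z)\ge\E\max_i\lambda(X_i|Z,W)$. So the least possible $H(W|Z)$ under (a)
and (b) is within $C_m$ of the infimum of $\E\lambda_*$ over $U$.

The strong functional representation lemma \cite{LE18} provides (a) for $X_1$
only. Theorem~\ref{thm:rep} writes a coupling as a mixture of couplings that
all have the \emph{same marginals} and have latent variables of small average
entropy. When $X_1$ and $X_2$ are uniform on one finite set and $U=(X_1,X_2)$,
the Birkhoff--von Neumann theorem gives such a mixture. Condition (a) is called
perfect sample privacy by Rassouli, Rosas, and G\"und\"uz \cite{RRG20}.

The variable $Z$ cannot be omitted. Without it, the least entropy of $W$ is the
common entropy of \cite{KLE14}. For $n$ copies of a doubly symmetric binary
source, this exceeds $n$ times Wyner's common information by a term linear in
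$n$ \cite{YT20a}. In contrast, the refinement in Appendix~\ref{app:density}
makes the right side of \eqref{eq:rep0} at most $n$ times Wyner's common
information plus $o(n)$.

\section{Special Cases}
\label{sec:special}

\subsection{Unlimited Common Randomness}

When the seed is unrestricted, the second term in \eqref{eq:F} formally
disappears. Suppose $I(X;Y)<\infty$ and take $U=(Y,V)$, where $V$ is uniform on
$(0,2^{\iota(X;Y)})$ given $(X,Y)$. Given $U=(y,v)$, the source has
distribution $\mu$ conditioned on $\{x:2^{\iota(x;y)}>v\}$. Let $w_y(v)$ be the
$\mu$-measure of this set. Then $w_y$ is also the density of $V$ given $Y=y$,
so
\[
\E\lambda(X|U)=-\E\int_0^\infty w_Y(v)\log w_Y(v)\,dv.
\]
This is the functional information of \cite{FHAL26}. The second term in
\eqref{eq:F} is the correction required by a finite seed.

\subsection{No Common Randomness}

For $N=1$ the optimal length is within 53 bits of
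\[
\inf_{\M(D)}\E\max\{\lambda(X|U),\lambda(Y|U)\}.
\]
This answers, up to the constant and for arbitrary sources, the one-shot form
of the question of Zamir that motivated \cite{SLY15}.

\subsection{Memoryless Sources}

Let $L_n(D,N)$ be the optimal length for the source $\mu^n$, the output
distribution $\psi^n$, and the distortion $\frac1n\sum_i\rho(x_i,y_i)$. For
$0\le R_c<\infty$ put
\[
R(D,R_c)\coloneqq\inf_{\M(D)}\max\{I(X;U),\ I(Y;U)-R_c\}.
\]

\begin{corollary}
\label{cor:iid}
\begin{itemize}
\item[(i)] For all $\mu$, $\psi$, $\rho$, and $D$, if $\frac1n\log N_n\to R_c$,
then $\frac1nL_n(D,N_n)\to R(D,R_c)$.
\item[(ii)] Suppose also that $\rho(x,y)\le a(x)+b(y)$, where $a,b\ge0$ are
integrable under $\mu$ and $\psi$, respectively. For every $R>R(D,R_c)$ there
are codes with at most $2^{nR}$ messages and at most $2^{nR_c}$ seed values
whose output distribution is exactly $\psi^n$ and whose distortion is at most
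$D+o(1)$.
\end{itemize}
\end{corollary}

The proof is in Appendix~\ref{app:iid}. Part (ii) recovers the achievability of
\eqref{eq:sly} with fixed-length codes. Part (i) needs no condition on $\rho$
and no slack in $D$. It applies, for example, when every pair $(X_i,Y_i)$ must
lie in a given set with probability one.

\section{Examples}
\label{sec:ex}

In this section $c=\log N$.

\subsection{Orthogonal Binary Vectors}

Let $k\ge2$, and let $\mu=\psi$ be uniform on the nonzero vectors of
$\mathbb F_2^k$. We require $\langle X,Y\rangle=0$ with probability one. Then
\begin{equation}
\tfrac12(k-c)^+\le L\le\tfrac12(k-c)^++55. \label{eq:orth}
\end{equation}
Thus each bit of the seed saves half a bit of communication.

To see the lower bound, note that given $U$ the supports of $X$ and $Y$ lie in
subspaces of dimensions $d$ and $k-d$, for some $1\le d\le k-1$. Since
$(2^k-1)/(2^d-1)\ge2^{k-d}$, we get $\lambda(X|U)\ge k-d$ and likewise
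$\lambda(Y|U)\ge d$. The maximum in \eqref{eq:F} is therefore at least
$(k-c)/2$.

For the upper bound, let $U$ be a uniformly random subspace of dimension
$d=\min\{k-1,\lceil(k+c)/2\rceil\}$. Let $X$ and $Y$ be independent and uniform
on the nonzero vectors of $U$ and $U^\perp$. Then $\lambda(X|U)\le k-d+1$ and
$\lambda(Y|U)\le d+1$, so $F\le\frac12(k-c)^++2$. Now apply
Theorem~\ref{thm:main}.

\begin{remark}
The expectation in \eqref{eq:F} must be taken outside the maximum. Add to both
alphabets a symbol $*$ of probability $1/2$ that may be paired only with
itself. Let $k$ be even and $c=k/2$. The choice $U=Y$ gives
$\max\{I(X;U),I(Y;U)-c\}\le2$. However, every admissible $U$ determines whether
$X=*$, so the preceding lower bound applies with probability $1/2$ and gives
$L\ge k/8$. Hence \eqref{eq:sly} does not describe the one-shot problem, even
up to a logarithmic term.
\end{remark}

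\subsection{Spherical Source}

Let $\mu=\psi$ be uniform on the unit sphere in $\R^d$, $d\ge2$, and let
$\rho(x,y)=\|x-y\|^2$. Let $\kappa(s)$ be the norm of the centroid of a cap of
measure $2^{-s}$. Then
\begin{equation}
F(D,N)=\inf\bigl\{\E S:\ S\ge0,\ \
2-2\E[\kappa(S)\kappa(S+c)]\le D\bigr\}, \label{eq:sphere}
\end{equation}
where $S$ ranges over real random variables.

Indeed, given $U$ of finite cost, put
$S=\max\{\lambda(X|U),\lambda(Y|U)-c\}$. Among densities bounded by $2^s$, a
cap maximizes the mean in any fixed direction. Hence
$\|\E[X|U]\|\le\kappa(S)$ and $\|\E[Y|U]\|\le\kappa(S+c)$. Conditional
independence now gives $\E\|X-Y\|^2\ge2-2\E[\kappa(S)\kappa(S+c)]$. Conversely,
given $S$, choose an independent uniform point $\Theta$ on the sphere. Draw $X$
and $Y$ independently from the caps centered at $\Theta$ with measures $2^{-S}$
and $2^{-S-c}$. Then $U=(\Theta,S)$ attains equality.

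So \eqref{eq:sphere} determines the variable-length version of the
perfect-realism problem of \cite{ZHC26} within 53 bits, uniformly in the
dimension, the distortion, and the seed size.

\section{Two Variations}
\label{sec:var}

\subsection{General Perception Constraints}

Suppose the distribution of $Y$ is only required to belong to a set
$\mathcal S$. For instance, $\mathcal S$ may be a ball around $\mu$ in any
divergence. The optimal length is then the infimum of $L(D,N)$ over
$\psi\in\mathcal S$. Since the constant in Theorem~\ref{thm:main} does not
depend on $\psi$, we obtain the following.

\begin{corollary}
Theorem~\ref{thm:main} remains true if the condition $P_Y=\psi$ is replaced by
$P_Y\in\mathcal S$ in the definitions of both $L$ and $F$.
\end{corollary}

\subsection{Several Decoders}

Let $X_1$ be the source. Suppose $m-1\ge1$ decoders all receive $(J,K)$ and use
independent private randomness to produce $X_2,\dots,X_m$. Each output has a
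prescribed distribution, and the distortion is a measurable function of
$(X_1,\dots,X_m)$ with values in $[0,\infty]$. Let $L^{(m)}$ be the optimal
expected length, and put
\[
F^{(m)}\coloneqq\inf\E\max\Bigl\{\lambda(X_1|U),\
\max_{i\ge2}\lambda(X_i|U)-\log N\Bigr\}.
\]
The infimum is over distributions that meet the marginal and distortion
constraints and make $X_1,\dots,X_m$ conditionally independent given $U$.

\begin{theorem}
\label{thm:multi}
$F^{(m)}\le L^{(m)}\le F^{(m)}+11\log m+42$.
\end{theorem}

\begin{remark}
The order $\log m$ is necessary in Theorems~\ref{thm:rep} and~\ref{thm:multi}.
Let $U$ be uniform on $\mathbb F_2^k$, $k\ge2$, and let
$X_a=\langle a,U\rangle$ for each of the $m=2^k-1$ nonzero vectors $a$. Then
$\lambda_*=1$. Suppose (a) and (b) hold. Since $X_a+X_b+X_{a+b}=0$ for
$a\ne b$, condition (b) forces every $X_a$, and hence $U$, to be a function of
$(Z,W)$. By (a), all nontrivial Fourier coefficients of $P_{U|Z}$ vanish, so
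$U$ is uniform given $Z$. Thus $H(W|Z)\ge k=\log(m+1)$. Imposing the linear
relations as a distortion constraint, with $N=1$, gives $F^{(m)}\le1$ and
$L^{(m)}\ge\log(m+1)$ in the same way.
\end{remark}

\section{Proof of Theorems~\ref{thm:main}--\ref{thm:multi}}
\label{sec:proof}

Theorem~\ref{thm:main} is the case $m=2$ of Theorem~\ref{thm:multi}. We first
prove Theorem~\ref{thm:rep}. We split $U$ into a latent variable with many
values of small probability, and then move its entropy into $Z$ one bit at a
time. Each bit is exactly independent of every $X_i$ and is nearly a function
of the latent variable. Repeated halving by random signs is a familiar
sparsification method, used for example by Talagrand \cite{Tal90}. Here each
step has to preserve the marginals and the conditional independence exactly,
and the two lemmas below accomplish this.

\subsection{Extracting One Bit}

In this subsection $W,X_1,\dots,X_m$ take finitely many values, and values of
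probability zero are discarded. We assume that the $X_i$ are conditionally
independent given $W$, and that
\begin{equation}
P(W=w\,|\,X_i=x)\le\theta\qquad\text{for all }i,w,x. \label{eq:light}
\end{equation}
Put $\varepsilon\coloneqq\frac\pi2m^{3/2}\sqrt\theta$.

\begin{lemma}
\label{lem:balance}
There are functions $\xi=\xi(W)\in\{-1,1\}$ and
$h=h(W,X_1,\dots,X_m)\in[-1,1]$ such that $\E[h|X_i]=0$ for every $i$ and
$\E[\xi h]\ge1-\varepsilon$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the linear space of random variables
$\varphi=\sum_if_i(X_i)$. The conditions $\E[h|X_i]=0$ say that $h$ is
orthogonal to $\mathcal V$. For fixed $\xi$, linear programming duality gives
\begin{equation}
\max_{|h|\le1,\ h\perp\mathcal V}\E[\xi h]
=\min_{\varphi\in\mathcal V}\E|\xi-\varphi|. \label{eq:dual}
\end{equation}

We have no bound on the functions $f_i$, so we pass to periodic functions of
them. Let $\Lambda$ be the triangle wave of period four with $\Lambda(t)=t$ on
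$[-1,1]$ and $\Lambda(t)=2-t$ on $[1,3]$. It is $1$-Lipschitz, and
$\xi\Lambda(\xi)=1$. Hence
\[
1-|\xi-t|\le\xi\Lambda(t)\qquad\text{for all }t\in\R.
\]
Its Fourier series is
\[
\Lambda(t)=\frac8{\pi^2}\sum_{k=1,3,5,\dots}
\frac{(-1)^{(k-1)/2}}{k^2}\sin\frac{k\pi t}2,
\]
and the absolute values of the coefficients sum to one. Since $\mathcal V$ is
closed under multiplication by real numbers, it follows that
\begin{equation}
1-\min_{\varphi\in\mathcal V}\E|\xi-\varphi|
\le\Gamma(\xi)\coloneqq\sup_{\varphi\in\mathcal V}\E[\xi\sin\varphi].
\label{eq:gamma}
\end{equation}
It suffices to show that the mean of $\Gamma(\xi)$ is at most $\varepsilon$
when the signs $\xi(w)$ are chosen independently and uniformly.

Write $p_w=P(W=w)$. For $f=(f_1,\dots,f_m)$, regarded modulo $2\pi$, put
\[
z_{w,i}(f)\coloneqq\E\bigl[e^{\sqrt{-1}\,f_i(X_i)}\,\big|\,W=w\bigr].
\]
By conditional independence,
$\E[\xi\sin\varphi]=\sum_wp_w\xi(w)\operatorname{Im}\prod_iz_{w,i}(f)$. Let
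$g_w$ be independent standard normal variables. Let $\gamma_{w,i}$ be
independent complex variables with independent standard normal real and
imaginary parts. Define
\[
G_f\coloneqq\sum_wp_wg_w\operatorname{Im}\prod_iz_{w,i}(f),\qquad
G'_f\coloneqq\sqrt m\sum_{w,i}p_w
\operatorname{Re}\bigl(\gamma_{w,i}z_{w,i}(f)\bigr).
\]
Writing $g_w=\xi(w)|g_w|$ and applying Jensen's inequality gives
$\E\Gamma(\xi)\le\sqrt{\pi/2}\;\E\sup_fG_f$.

For points $z_i,z_i'$ of the unit disk,
$|\prod_iz_i-\prod_iz'_i|^2\le m\sum_i|z_i-z'_i|^2$. So the increments of $G$
are dominated by those of $G'$, and (F3) yields
\begin{align*}
\E\sup_fG_f\le\E\sup_fG'_f
&\le\sqrt m\sum_i\sum_x\E\Bigl|\sum_wP(W=w,X_i=x)\,\gamma_{w,i}\Bigr|\\
&=\sqrt{\frac{\pi m}2}\sum_i\sum_x\Bigl(\sum_wP(W=w,X_i=x)^2\Bigr)^{1/2}.
\end{align*}
By \eqref{eq:light}, the innermost sum is at most $\theta P(X_i=x)^2$. The last
expression is therefore at most $\sqrt{\pi/2}\,m^{3/2}\sqrt\theta$. Thus
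$\E\Gamma(\xi)\le\varepsilon$, and the lemma follows from \eqref{eq:dual} and
\eqref{eq:gamma}.
\end{proof}

A random sign with conditional mean $h$ would be independent of each $X_i$.
However, conditioning on it could destroy the conditional independence of the
$X_i$. We avoid this by making the sign depend on each $X_i$ only through a
label of small entropy.

\begin{lemma}
\label{lem:bit}
If $\varepsilon\le1$, one can adjoin a finite-valued random variable $A$ and a
sign $\sigma\in\{-1,1\}$ such that:
\begin{itemize}
\item[(i)] $\sigma$ is uniform and independent of $X_i$ for each $i$;
\item[(ii)] $X_1,\dots,X_m$ are conditionally independent given
$(W,A,\sigma)$;
\item[(iii)] $H(A,\sigma|W)\le4m\varepsilon^{1/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\xi$ and $h$ from Lemma~\ref{lem:balance}. Put $\eta=\sqrt\varepsilon$,
$r=1-\xi h$, and $r_i=\E[r|W,X_i]$. Then $0\le r\le2$ and
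$\E r\le\varepsilon$.

Independently for each $i$, round $r_i/\eta$ at random to an adjacent integer
$A_i\ge0$, in such a way that $\E[\eta A_i|W,X_i]=r_i$. Let
$A=(A_1,\dots,A_m)$. The pairs $(X_i,A_i)$ are conditionally independent given
$W$. Define the following function of $(W,A)$:
\[
r'\coloneqq\E[r|W,A]+\sum_{j=1}^m\bigl(\eta A_j-\E[r_j|W,A_j]\bigr).
\]
The $j$th summand is a function of $(W,A_j)$. It has absolute value at most
$\eta$ and conditional mean zero given $W$. In particular,
$|1-r'|\le1+m\eta$.

Now condition on $(W,A_i)$. The summands with $j\ne i$ have mean zero, and the
first term has mean $\E[r|W,A_i]=\E[r_i|W,A_i]$. Hence
$\E[r'|W,A_i]=\eta A_i$. The other labels are independent of $(X_i,A_i)$ given
$W$, so also $\E[r'|W,A_i,X_i]=\eta A_i$. Therefore
\begin{equation}
\E[r'|W,X_i]=r_i. \label{eq:samemarg}
\end{equation}

Generate $\sigma$ from $(W,A)$ and fresh randomness, with
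\[
\E[\sigma|W,A]=\frac{\xi(1-r')}{1+m\eta}\in[-1,1].
\]
Since $h=\xi(1-r)$, equation \eqref{eq:samemarg} gives
$\E[\sigma|W,X_i]=\E[h|W,X_i]/(1+m\eta)$. Thus $\E[\sigma|X_i]=0$, which is
(i). The $X_i$ are conditionally independent given $(W,A)$, and $\sigma$ is
conditionally independent of all of them given $(W,A)$. This proves (ii).

Finally, $\E A_i\le\varepsilon/\eta=\eta$. Also $\E r'=\E r\le\varepsilon$, so
\[
P(\sigma\ne\xi)=\frac12\Bigl(1-\frac{1-\E r'}{1+m\eta}\Bigr)
\le\frac{m\eta+\varepsilon}2\le m\eta.
\]
Applying (F1) to each $A_i$ and to the indicator of $\{\sigma\ne\xi\}$ gives
$H(A,\sigma|W)\le2m\sqrt\eta+2\sqrt{m\eta}\le4m\sqrt\eta$.
\end{proof}

\subsection{The Representation for Finite Alphabets}

Suppose the $X_i$ take finitely many values. We may assume that $U$ does too.
Indeed, apply (F2) to the random vector consisting of
$\bigotimes_iP_{X_i|U}$ and $\max\{\lambda(X_1|U),\lambda_*-c\}$. This gives a
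finitely supported distribution for $U$ that preserves both the joint
distribution of the $X_i$ and the right side of \eqref{eq:rep}.

Put $t_0=\lceil11\log m\rceil+24$. Choose an integer $T>t_0$ such that
$2^{T+\lambda_*(u)}P(U=u)\ge1$ for all $u$ in the support. Given
$(U,X_1,\dots,X_m)$ with $U=u$, let $V$ be uniform on
\[
n_u\coloneqq\bigl\lceil2^{T+\lambda_*(u)}P(U=u)\bigr\rceil
\]
values. Let $W_T=(U,V)$, and let $Z_T$ be constant. Since
$P(U=u|X_i=x)\le2^{\lambda_*(u)}P(U=u)$, the following hold for $t=T$:
\begin{itemize}
\item $Z_t$ is independent of each $X_i$;
\item the $X_i$ are conditionally independent given $(Z_t,W_t)$;
\item $P(W_t|Z_t,X_i)\le2^{-t}$ for each $i$.
\end{itemize}
Moreover,
\begin{equation}
\log\frac1{P(W_T)}\le\lambda_*+T+1,\qquad
\lambda(X_1|W_T)=\lambda(X_1|U). \label{eq:start}
\end{equation}

Suppose the three properties hold for some $t>t_0$. Conditionally on each value
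of $Z_t$, apply Lemma~\ref{lem:bit} with $\theta=2^{-t}$. The choice of $t_0$
ensures that $\varepsilon\le1$. Set
\[
Z_{t-1}=(Z_t,\sigma),\qquad W_{t-1}=(W_t,A),\qquad
\Delta_t=\log\frac1{P(A,\sigma|Z_t,W_t)}\ge0.
\]
The first two properties for $t-1$ follow from (i) and (ii). Since $\sigma$ is
uniform given $(Z_t,X_i)$,
\[
P(W_{t-1}|Z_{t-1},X_i)=2P(W_t,A,\sigma|Z_t,X_i)\le2^{-(t-1)},
\]
which is the third. In the same way
$P(W_{t-1}|Z_{t-1})=2P(W_t,A,\sigma|Z_t)$. Together with \eqref{eq:refine},
this gives
\begin{align*}
\log\frac1{P(W_{t-1}|Z_{t-1})}&=\log\frac1{P(W_t|Z_t)}-1+\Delta_t,\\
\lambda(X_1|Z_{t-1},W_{t-1})&\le\lambda(X_1|Z_t,W_t)+\Delta_t.
\end{align*}

Let $(Z,W)=(Z_{t_0},W_{t_0})$ and $\Delta=\sum_{t=t_0+1}^T\Delta_t$. Summing
and using \eqref{eq:start}, we obtain the pointwise bounds
\[
\log\frac1{P(W|Z)}\le\lambda_*+t_0+1+\Delta,\qquad
\lambda(X_1|Z,W)\le\lambda(X_1|U)+\Delta.
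\]
By (iii),
\[
\E\Delta\le4\Bigl(\frac\pi2\Bigr)^{1/4}m^{11/8}\sum_{t>t_0}2^{-t/8}
\le50\,m^{11/8}2^{-t_0/8}<7.
\]
Since $t_0+8\le C_m$, inequality \eqref{eq:rep} follows. Each step only
adjoined new random variables, so the joint distribution of the $X_i$ is
unchanged. This proves Theorem~\ref{thm:rep} for finite alphabets.

\subsection{The Representation for General Alphabets}

The constant $C_m$ does not depend on the alphabet sizes, so we can pass to a
limit. Identify each alphabet with a Borel subset of $[0,1]$. Let $\mu_i$ be
the distribution of $X_i$, let $Q$ be the joint distribution, and let $B$ be
the right side of \eqref{eq:rep}.

Partition $[0,1]$ into $n$ intervals of equal length. Apply the finite case to
$U$ and the indices of the intervals containing the $X_i$. Quantization does
not increase $D_\infty$, so the resulting pair $(Z^{(n)},W^{(n)})$ satisfies
\eqref{eq:rep} with right side $B$. Now redraw each $X_i$, independently, from
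$\mu_i$ conditioned on its interval. This preserves (a), (b), and the left side
of \eqref{eq:rep}. The new joint distribution $Q_n$ has marginals $\mu_i$ and
agrees with $Q$ on all products of partition intervals. Hence $Q_n\to Q$
weakly.

Given $Z^{(n)}$, list the probabilities of the values of $W^{(n)}$ as
$p_1\ge p_2\ge\cdots$, padded with zeros. Let $\nu_{j,i}$ be the conditional
distribution of $X_i$ at the $j$th value, with $\nu_{j,i}=\mu_i$ if $p_j=0$.
Then
\[
\zeta_n\coloneqq(p_j,\nu_{j,1},\dots,\nu_{j,m})_{j\ge1}
\]
is a random element of $([0,1]\times\mathcal P^m)^{\mathbb N}$, where
$\mathcal P$ is the space of probability measures on $[0,1]$ with the weak
topology. This product is compact and metrizable. Along a subsequence,
$\zeta_n$ therefore converges in distribution to some $\zeta$. We verify three
properties of the limit.

First, consider
\[
\Psi\coloneqq\sum_jp_j\max\Bigl\{D_\infty(\nu_{j,1}\|\mu_1),\
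\log\frac1{p_j}-c\Bigr\},
\]
where terms with $p_j=0$ are zero. The sets $\{\nu:\nu\le2^s\mu_1\}$ are weakly
closed. So each term is nonnegative and lower semicontinuous, and the same is
true of $\Psi$. Since $\E\Psi(\zeta_n)\le B$, we have $\E\Psi(\zeta)\le B$.

Second, no mass escapes. For $\zeta_n$ we have $p_j\le1/j$ and
$\E\sum_jp_j\log(1/p_j)\le B+c$. Hence
$\E\sum_{j>l}p_j\le(B+c)/\log l$ for $l\ge2$. For continuous
$f:[0,1]^m\to[0,1]$ it follows that
\[
\int f\,dQ_n-\frac{B+c}{\log l}
\le\E\sum_{j\le l}p_j\int f\,d\bigotimes_i\nu_{j,i}\le\int f\,dQ_n.
\]
The middle term is the expectation of a bounded continuous function of
$\zeta_n$. Letting $n\to\infty$ and then $l\to\infty$ shows that $\zeta$
satisfies
\begin{equation}
\E\sum_jp_j\bigotimes_i\nu_{j,i}=Q. \label{eq:bary}
\end{equation}

Third, the conditions $\sum_{j\le l}p_j\nu_{j,i}\le\mu_i$ are closed and hold
for each $\zeta_n$. They therefore hold almost surely for $\zeta$, for all $l$
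and $i$. In particular $\sum_jp_j\le1$, and \eqref{eq:bary} forces equality
almost surely. Consequently
\begin{equation}
\sum_jp_j\nu_{j,i}=\mu_i\qquad\text{almost surely, for each }i.
\label{eq:marg}
\end{equation}

Now take $Z=\zeta$. Given $Z$, draw $W$ from $(p_j)$, and then draw the $X_i$
independently from $\nu_{W,i}$. The joint distribution is $Q$ by
\eqref{eq:bary}. Property (a) is \eqref{eq:marg}, property (b) holds by
construction, and (c) is the inequality $\E\Psi(\zeta)\le B$. This completes
the proof of Theorem~\ref{thm:rep}.

\subsection{Using a Finite Seed}

We next convey a discrete latent variable exactly, using a seed of size $N$.
The lemma is a one-shot counterpart of the asymptotic bounds $R\ge I(X;W)$ and
$R+R_c\ge H(W)$ for a deterministic decoder \cite{BDHSW14,Cuf13}. Its proof is
a greedy allocation in the spirit of \cite{HJMR10}.

\begin{lemma}
\label{lem:seed}
Let $W$ be a positive integer random variable, jointly distributed with $X$.
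For every $N\ge1$ one can adjoin $K$, uniform on $\{1,\dots,N\}$ and
independent of $X$, such that
\[
H(W|K)\le\E\max\Bigl\{\lambda(X|W),\ \log\frac1{P(W)}-\log N\Bigr\}+7.
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite, so that $H(W)<\infty$. Discard
values of probability zero. Put $p_w=P(W=w)$ and
\[
q_w\coloneqq\operatorname*{ess\,sup}_xP(w|x)=p_w2^{\lambda(X|W=w)},\qquad
n_w\coloneqq\lceil Nq_w\rceil\le N.
\]
Let $\mathcal B=(B_{w,j})_{w,j\ge1}$ be independent random sets, where
$B_{w,j}$ is uniform among the subsets of $\{1,\dots,N\}$ of size $n_w$. Almost
surely, for each $w$, finitely many of the sets $B_{w,j}$ cover all seed
values.

Fix $x$ such that $P(w|x)\le q_w$ for all $w$. This holds for almost every $x$.
Give each seed value capacity $1/N$, and give each $w$ demand $P(w|x)$. Serve
$w=1,2,\dots$ in order. In its $j$th round, $w$ takes as much of its unmet
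demand as possible from the capacity remaining in $B_{w,j}$, using smaller seed
values first. The total remaining capacity always equals the total unmet
demand. So each $w$ is fully served after finitely many rounds.

Let $a_x(w,j,k)$ be the amount that $w$ takes from $k$ in round $j$. It is
measurable in $(x,\mathcal B)$. Its sum over $(j,k)$ is $P(w|x)$. Its sum over
$(w,j)$ is at most $1/N$, and equals $1/N$ because the total is one. Use $a_x$
as the conditional distribution of a triple $(W,S,K)$ given $X=x$. For almost
every $\mathcal B$, the pair $(X,W)$ then has the required distribution, and
$K$ is uniform and independent of $X$.

We bound the round number $S$. For $0<s<1$, let $w$ be determined by
$\sum_{v<w}P(v|x)<s\le\sum_{v\le w}P(v|x)$. Let $\tau(s)$ be the first round of
$w$ after which the total amount served, including earlier values, is at least
$s$. Given $x$ and $\mathcal B$, the variable $S$ is distributed as $\tau(s)$
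with $s$ uniform on $(0,1)$.

Fix $s$, and let $c_j$ be the capacity in $B_{w,j}$ at the start of round $j$.
The event $\{j\le\tau(s)\}$ is determined before $B_{w,j}$ is drawn, and on it
the total remaining capacity exceeds $1-s$. Hence
\[
\E\sum_{j\le\tau(s)}c_j\ge(1-s)\frac{n_w}N\,\E\tau(s).
\]
In every round before $\tau(s)$, all of $c_j$ is taken. These amounts sum to at
most $P(w|x)\le n_w/N$, and also $c_{\tau(s)}\le n_w/N$. Thus
$\E\tau(s)\le2/(1-s)$. By Jensen's inequality,
\[
\E\log S\le\int_0^1\log\frac2{1-s}\,ds=1+\log e,
\]
where the expectation includes $X$ and $\mathcal B$.

Fix a realization of $\mathcal B$ that has the covering property and satisfies
this bound. Comparison with the distribution $6/(\pi^2j^2)$ gives
$H(S)\le2(1+\log e)+\log(\pi^2/6)<6$. Since $K\in B_{W,S}$, we have
$H(K|W)\le6+\E\log n_W$. Therefore
\[
H(W|K)=H(W)+H(K|W)-\log N\le6+\E\log\frac{n_W}{Np_W}.
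\]
Finally, $n_w/(Np_w)\le q_w/p_w+1/(Np_w)$, and this sum is at most twice its
larger term.
\end{proof}

\subsection{Achievability}

Let $c=\log N$. Take any distribution admissible in the definition of $F^{(m)}$
whose cost
\[
\Phi\coloneqq\E\max\{\lambda(X_1|U),\lambda_*-c\}
\]
is finite. Since $c\ge0$, this is the same cost as in that definition. Apply
Theorem~\ref{thm:rep}. For almost every $z$, the conditional distribution given
$Z=z$ has the prescribed marginals and makes the $X_i$ conditionally
independent given $W$. Let $\phi(z)$ be the conditional expectation of the
maximum on the left of \eqref{eq:rep}, and let $d(z)$ be the conditional
distortion. Then $\E\phi(Z)\le\Phi+C_m$. Also $\E d(Z)\le D$, because the joint
distribution of the $X_i$ is unchanged.

By (F2), the mean of $(\phi(Z),d(Z))$ lies in a possibly degenerate triangle
whose vertices correspond to three such values of $z$. Decrease the first
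coordinate until an edge is reached. This gives two values $z_0,z_1$ and a
binary random variable $M$ with
\[
\E\phi(z_M)\le\Phi+C_m,\qquad\E d(z_M)\le D.
\]
Draw $(W,X_1,\dots,X_m)$ from the conditional distribution at $z_M$, and let
$\widetilde W=(M,W)$. The marginals are exact, the distortion is at most $D$,
and the $X_i$ are conditionally independent given $\widetilde W$. As
$H(M)\le1$,
\[
\E\max\Bigl\{\lambda(X_1|\widetilde W),\
\log\frac1{P(\widetilde W)}-c\Bigr\}\le\Phi+C_m+1.
\]

Apply Lemma~\ref{lem:seed} to $(X_1,\widetilde W)$. The encoder draws
$\widetilde W$ from its conditional distribution given $(X_1,K)$. It sends the
result with a Shannon code for the conditional distribution of $\widetilde W$
given $K$. The $i$th output is drawn from $P_{X_i|\widetilde W}$. This code
reproduces the distribution of $(\widetilde W,X_1,\dots,X_m)$ exactly, and
\[
\E|J|\le H(\widetilde W|K)+1\le\Phi+C_m+9.
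\]
Taking the infimum gives $L^{(m)}\le F^{(m)}+11\log m+42$. For $m=2$ the
constant is $53$.

\subsection{Converse}

Consider a code that meets the constraints, and put $U=(J,K)$. The source and
the outputs are conditionally independent given $U$, so $U$ is admissible.
Since $K$ is independent of $X_1$, inequality \eqref{eq:refine} gives
\[
\lambda(X_1|U)\le\log\frac1{P(J|K)}.
\]
For $i\ge2$ it gives
\[
\lambda(X_i|U)\le\log\frac1{P(J,K)}=\log\frac1{P(J|K)}+\log N.
\]
Hence $F^{(m)}\le H(J|K)\le\E|J|$, where the last step is Kraft's inequality.
This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:multi}.

\section{Conclusion}

We have determined the cost of output constrained lossy coding with a finite
seed to within a universal number of bits, for arbitrary sources, output
distributions, and distortion measures. Exactness of the output distribution is
obtained from a representation that preserves every marginal, so no coupling is
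needed to repair it. The best constant remains open, as does the existence of
efficient codes with comparable performance.

\appendices

\section{Proof of Proposition~\ref{prop:density}}
\label{app:density}

If $\lambda(X|U)$ is finite, then $\iota(X;U)\le\lambda(X|U)$ almost surely,
and likewise for $Y$. Since $\lambda(X|U)\ge0$, we get $G\le F\le L$.

For the upper bound, let $c=\log N$, and let $U$ have finite cost $g$ in the
definition of $G$. Put
\[
A=\bigl\lceil\iota(X;U)^+\bigr\rceil,\qquad
B=\bigl\lceil(\iota(Y;U)-c)^+\bigr\rceil,\qquad U'=(U,A,B).
\]
Here $A$ is a function of $(U,X)$ and $B$ is a function of $(U,Y)$. Hence
$X-U'-Y$, with $P_{X|U'}=P_{X|U,A}$ and $P_{Y|U'}=P_{Y|U,B}$. Bounding the
conditional densities gives
\[
\lambda(X|U')\le A+\log\frac1{P(A|U)},\qquad
\lambda(Y|U')-c\le B+\log\frac1{P(B|U)}.
\]
Since $\E\max\{A,B\}\le g+1$, fact (F1) yields
\[
F\le g+1+H(A)+H(B)\le g+2\log(g+2)+4.
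\]
Let $g$ decrease to $G$ and apply Theorem~\ref{thm:main}.

\section{Proof of Corollary~\ref{cor:iid}}
\label{app:iid}

(i) The converse is the argument of \cite{SLY15}. Given a code, let $Q$ be an
independent uniform time index, and put $U=(J,K,Q)$. The distribution of
$(X_Q,Y_Q,U)$ belongs to $\M(D)$. Both $X^n$ and $Y^n$ have independent and
identically distributed coordinates, so
\begin{align*}
\E|J|&\ge H(J|K)\ge I(X^n;J,K)\ge nI(X_Q;U),\\
\E|J|+\log N_n&\ge H(J,K)\ge I(Y^n;J,K)\ge nI(Y_Q;U).
\end{align*}
Thus $L_n(D,N_n)\ge nR(D,R_c)-|\log N_n-nR_c|$.

For achievability, take a distribution in $\M(D)$ with both mutual informations
finite, and use its $n$-fold product in Proposition~\ref{prop:density}. The
information densities are sums of independent, identically distributed,
integrable random variables. By the law of large numbers in $L^1$,
\[
\frac1n\E\max\bigl\{\iota(X^n;U^n),\ \iota(Y^n;U^n)-\log N_n,\ 0\bigr\}
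\to\max\{I(X;U),\ I(Y;U)-R_c\}.
\]
The remaining terms in the proposition are $o(n)$.

(ii) Choose $R'$ with $R(D,R_c)<R'<R$. By (i), for some $l$ there is a code of
block length $l$ that meets both constraints, has seed size
$\lfloor2^{lR_c}\rfloor$, and has expected length less than $lR'$. Apply it
independently to $\lfloor n/l\rfloor$ blocks, and draw the remaining outputs
independently from $\psi$. The output has distribution $\psi^n$, and the
distortion is at most $D+O(1/n)$.

Let $E_n$ be the event that the total message length exceeds $nR'$. By the law
of large numbers, $P(E_n)\to0$. On $E_n$, send one special message instead, and
let the decoder draw $Y^n$ from its conditional distribution given $E_n$. This
leaves the output distribution unchanged. The number of messages is at most
$2^{nR'+1}$, which is at most $2^{nR}$ for large $n$. The added distortion is
at most
\[
\frac1n\sum_{i=1}^n\E\bigl[(a(X_i)+b(Y_i))1_{E_n}\bigr].
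\]
This tends to zero, because $a(X_i)$ and $b(Y_i)$ have fixed integrable
distributions and $P(E_n)\to0$.

\end{document}
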